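\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{MThm}{Main Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\T{\mathbb T}\def\F{\mathbb F}\def\K{\mathbb K}
\def\g{\mathfrak g}\def\ii{\mathrm i}\def\bi{\mathbf i}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cG{\mathcal G}
\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\a{\alpha}\def\l{\lambda}\def\ka{\kappa}\def\til{\widetilde}
\def\inv{^{-1}}\def\bp{\boxplus}
\def\Hom{\operatorname{Hom}}

\begin{document}
\title[Existence and irreducibility of positive representations]{A short proof of the existence and irreducibility of positive representations in simply-laced type}
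\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, uniform proof of Ip's theorem that a split real quantum group $\cU_q(\g_\R)$ of simply-laced type has a family of irreducible positive representations $\cP_\l\simeq L^2(\R^N)$. The generators are defined as form sums of exponentials. One identity for the quantum dilogarithm then gives the changes of reduced word, the transcendental and commutation relations, and a common invariant core. We prove that the commutant of $\cP_\l$ is trivial for every $\l$. A complete proof of this was previously available only in type $A_n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum group $\cU_q(\g)$ of Drinfeld \cite{D} and Jimbo \cite{J} has several real forms. For the compact form, the irreducible unitary representations are finite-dimensional and deform those of a compact Lie group. For the split real form $\cU_q(\g_\R)$ one has $|q|=1$. The generators then act by unbounded operators, and much of the work lies in controlling their domains.

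\subsection{Positive representations}
These representations of Faddeev's modular double \cite{Fa} were studied for $\mathfrak{sl}(2,\R)$ by Ponsot--Teschner \cite{PT}. They were extended to type $A_n$ by Frenkel--Ip \cite{FI} and to all simply-laced types by Ip \cite{Ip}.

Fix $0<b<1$ with $b^2$ irrational, and put $q=e^{\pi\ii b^2}$ and $\til q=e^{\pi\ii b^{-2}}$. Rescale the generators to $e_i=2\sin(\pi b^2)E_i$ and $f_i=2\sin(\pi b^2)F_i$. A tilde marks the corresponding objects for $b\inv$. The properties required of a positive representation are the following.
\begin{itemize}
\item[(i)] The operators $e_i,f_i,K_i^{\pm1}$ and $\til e_i,\til f_i,\til K_i^{\pm1}$ are positive and essentially self-adjoint on a dense subspace $\cD$. They preserve $\cD$ and satisfy there the relations of $\cU_q(\g_\R)$ and $\cU_{\til q}(\g_\R)$.
\item[(ii)] Their closures satisfy $\til e_i=e_i^{1/b^2}$, $\til f_i=f_i^{1/b^2}$ and $\til K_i=K_i^{1/b^2}$.
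\item[(iii)] The modified generators $\mathbf e_i,\mathbf f_i,\mathbf K_i^{\pm1}$ (Definition \ref{modified}) are also positive and essentially self-adjoint on $\cD$, satisfy (ii), and commute on $\cD$ with all their tilde counterparts.
\end{itemize}
We call a representation \emph{irreducible} if every bounded operator that commutes with the spectral projections of the generators is a scalar.

\subsection{Main results}
Let $\g$ be simple and simply-laced, of rank $r$ and with $N$ positive roots. We prove the main theorem of \cite{Ip} in the following form.

\begin{MThm}
For every $\l\in\R^r$ there is an irreducible representation $\cP_\l\simeq L^2(\R^N)$ of $\cU_q(\g_\R)$, and of its modified modular double, with properties \textup{(i)--(iii)}.
\end{MThm}

We use the formulas of \cite{Ip} for the generators, but none of its results. The proof also shows that, up to unitary equivalence, $\cP_\l$ is independent of the reduced word and depends only on the Weyl group orbit of $\l$. It has three ingredients.

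First, for each pair of generators $X,Y$, the operator $Y$ is a form sum of operators that are rescaled by $X^{\ii t}$. The scaling exponents determine the Serre relations and the signs in (iii). They also show that Gaussian functions of $\log X$ preserve $\cD$, which gives essential self-adjointness.

Second, one quantum minor is a monomial for every reduced word. This shows at once that $e_i$ is well defined and that it is a finite difference operator for every word.

Third, a translation argument shows that the generators generate the whole skew field of the underlying quantum torus. Screening operators carry this algebraic fact over to bounded operators, and the modular dual generators provide the one analytic input needed.

\subsection{Earlier work and recent progress}
The construction in \cite{Ip} uses the classical principal series, a Mellin transform and integral identities for the quantum dilogarithm. It takes the Serre relations from the type $A$ computations of \cite{FI}, and the consistency of the changes of word from cluster theory. Later constructions \cite{SS,Ip2,GS} are cluster-theoretic throughout. None of these tools is needed here.

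Irreducibility is argued in \cite{Ip} by a formal classical limit, which does not control the commutant. The only complete proof we know is the recent one of Ip and Tan \cite{IT}, who call the property \emph{strong irreducibility}. They treat type $A_n$ by explicit computation in a special cluster seed and leave the other types open. Section \ref{sec:irr} treats all simply-laced types and all $\l$ together.

Several ideas are borrowed. Form sums were introduced into the subject by De Commer, Schrader, Shapiro and Voigt \cite{DSSV}, building on Woronowicz \cite{Wo}. They were applied to Feigin's homomorphism in \cite{DJM}. The change of word quantizes Lusztig's transformation \cite{Lu}, as it does in \cite{Ip}. Lemma \ref{minor}(b) is a case of the quantum chamber ansatz \cite{Be,Oya}, and recovering torus variables one at a time is also the strategy of \cite{IT}. Complex powers of screening operators appear in \cite{IM}, and the related Weyl group action in \cite{GS}. The smoothing in Lemma \ref{smooth} is G\aa rding's device, and Lemma \ref{translate} adapts the key lemma of Beilinson--Bernstein \cite{BB}.

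\subsection{Organization of the paper}
Sections \ref{sec:def} and \ref{sec:dilog} contain the algebraic and analytic preliminaries. We construct $\cP_\l$ in Section \ref{sec:con}, prove (i) and (ii) in Section \ref{sec:rel}, and prove (iii) in Section \ref{sec:mod}. Section \ref{sec:weyl} introduces the screening operators and the Weyl group symmetry. Irreducibility is proved in Section \ref{sec:irr}.

\section{Definition of $\cU_q(\g_\R)$ and Feigin's homomorphism}\label{sec:def}

Let $\a_i$ be the simple roots, with $(\a_i,\a_j)=a_{ij}$ the Cartan matrix. Let $Q$ be the root lattice, $\rho$ the half-sum of positive roots, and $W$ the Weyl group with longest element $w_0$. For a weight $\mu$ we write $\mu_j=(\mu,\a_j)$. This identifies the real weights with $\R^r$. Everything in this section applies to both $q$ and $\til q$, since neither is a root of unity.

\begin{Def}
The algebra $\cU=\cU_q(\g)$ is generated by $e_i,f_i$ and commuting elements $K_i^{\pm1}$, subject to
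\[
K_ie_j=q^{a_{ij}}e_jK_i,\quad K_if_j=q^{-a_{ij}}f_jK_i,\quad [e_i,f_j]=\delta_{ij}(q-q\inv)(K_i\inv-K_i)
\]
and the Serre relations for $X=e,f$:
\[
[X_i,X_j]=0\ \ (a_{ij}=0),\qquad X_i^2X_j-(q+q\inv)X_iX_jX_i+X_jX_i^2=0\ \ (a_{ij}=-1).
\]
In the real form $\cU_q(\g_\R)$ these generators are self-adjoint.
\end{Def}

Let $\cA$ be the algebra generated by elements $\theta_j$ of degree $\a_j$, subject to the Serre relations. Define $r_j,r_j':\cA\to\cA$ by $r_j\theta_k=r'_j\theta_k=\delta_{jk}$ and
\[
r_j(gg')=g\,r_j(g')+q^{-(\deg g')_j}r_j(g)g',\qquad r_j'(gg')=r_j'(g)g'+q^{-(\deg g)_j}g\,r'_j(g').
\]
We use three textbook facts; see \cite[Chapters 5, 6, 8]{Ja}, and in particular \cite[8.30]{Ja} for $q$ not a root of unity.
\begin{itemize}
\item[(F1)] Only the scalars are killed by all $r_j$, and likewise by all $r_j'$. The words of length at most $n$ span a subspace of $\cA$ whose dimension grows like $n^N$.
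\item[(F2)] For $g$ of degree $\gamma$ put $\Theta_jg=q\theta_jg-q^{\gamma_j-1}g\theta_j$, and give $g$ the weight $\rho-\gamma$. With $E_j=r_j$ and $F_j=\Theta_j/(q-q\inv)$, the space $\cA$ is the dual Verma module. Its submodule $V$ generated by $1$ is the finite-dimensional simple module of highest weight $\rho$. In particular the weights of $V$ have length at most $|\rho|$, and the weight space of $-\rho$ is spanned by one element $D$.
\item[(F3)] For each $W$-invariant element $\sum m_\beta e^\beta$ of $\C[Q]$ there is a central $z\in\cU$ with the following property. It acts by $\sum m_\beta q^{2(\rho,\beta)}t(\beta)^2$ on any highest weight vector on which $K_j=t(\a_j)$, where $t\in\Hom(Q,\C^\times)$.
\end{itemize}

Let $\bi=(i_1,\dots,i_l)$ be a reduced word of any element of $W$. Consider the quantum torus generated by $y_k^{\pm1}$ with $y_ky_m=q^{a_{i_ki_m}}y_my_k$ for $k<m$. Feigin's homomorphism \cite{IM,Be} from $\cA$ to this torus is $\Psi(\theta_j)=\sum_{i_k=j}y_k$. Put
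\[
\ell_k(n)=n_k+\sum_{m<k}a_{i_ki_m}n_m,\qquad h_k=(s_{i_{k-1}}\cdots s_{i_1}\rho,\a_{i_k})\geq1 .
\]
Then $\ell_k(h)=1$ for all $k$.

\begin{Lem}\label{minor}
\textup{(a)} Suppose a subalgebra of the torus contains $\Psi(\cA)$ and is closed under inverting monomials. Then it is the whole torus.

\textup{(b)} If $\bi$ is a word for $w_0$, then $\Psi(D)$ is a nonzero multiple of $y_1^{h_1}\cdots y_N^{h_N}$, and
\[
y_N\inv=\Psi(D)\inv\Psi(r_{i_N}D),\qquad y_1\inv=\Psi(r'_{i_1}D)\Psi(D)\inv .
\]
\end{Lem}
\begin{proof}
For $j=i_l$ and $g$ of degree $\gamma$ we have
\begin{equation}\label{inner}
\Psi(g)y_l\inv-q^{-\gamma_j}y_l\inv\Psi(g)=(1-q^{-2})\Psi(r_jg),
\end{equation}
because both sides obey the same Leibniz rule and agree on generators. The operation on the left sends a monomial $y^n$ to $(1-q^{-2n_l})y^ny_l\inv$. Similarly, $\Theta_j$ corresponds under $\Psi$ to the operation
\begin{equation}\label{theta}
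y^n\longmapsto\sum_{i_k=j}(\text{a power of }q)\,\big(q^{1-\ell_k(n)}-q^{\ell_k(n)-1}\big)\,y^ny_k .
\end{equation}

Let $D_l=\Theta_{i_l}^{h_l}\cdots\Theta_{i_1}^{h_1}1\in V$. We show by induction that $\Psi(D_l)$ is a nonzero multiple of $y_1^{h_1}\cdots y_l^{h_l}$. Adding $\a_{i_l}$ to the weight of $D_{l-1}$ gives a vector longer than $\rho$, so $r_{i_l}D_{l-1}=0$. By \eqref{inner}, $\Psi(D_{l-1})$ does not involve $y_l$. It is therefore a nonzero multiple of $M=y_1^{h_1}\cdots y_{l-1}^{h_{l-1}}$. By \eqref{theta}, $\Theta_{i_l}$ sends $My_l^n$ to a nonzero multiple of $My_l^{n+1}$ for $0\leq n<h_l$. This completes the induction.

In particular $M$ and $My_l$ lie in $\Psi(\cA)$, so the subalgebra in (a) contains $y_l^{\pm1}$. Subtracting $y_l$ from $\Psi(\theta_{i_l})$ reduces (a) to the shorter word.

For (b), $D_N$ is a multiple of $D$, and $h_1=h_N=1$. Apply \eqref{inner}, and its mirror image for $y_1$ and $r'_{i_1}$, to $g=D$.
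\end{proof}

\section{Quantum dilogarithm and form sums}\label{sec:dilog}

An operator \emph{preserves} a subspace if it is defined on it and maps it into itself. The next lemma lets us check an identity on whichever subspace is convenient.

\begin{Lem}\label{transfer}
Let $P$ be a polynomial in self-adjoint operators that preserve two dense subspaces $\cV$ and $\cV'$. Suppose $P=Y$ on $\cV$, where $Y$ is self-adjoint with core $\cV$ (for example $Y=0$). Then $P=Y$ on $\cV'$.
\end{Lem}
\begin{proof}
Let $P^*$ be the adjoint polynomial. We have $\langle Yv,v'\rangle=\langle v,P^*v'\rangle$ for $v\in\cV$ and $v'\in\cV'$. So $P^*=Y$ on $\cV'$, and likewise on $\cV$. Now repeat the argument with $P^*$.
\end{proof}

From now on \emph{positive} means self-adjoint, nonnegative and injective, and $\til X=X^{1/b^2}$. The \emph{form sum} of positive operators $Y_\a$ is the operator associated with the closed form $\sum\|Y_\a^{1/2}v\|^2$. Form sums are associative and extend the operator sum.

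\begin{Def}
Let $X,Y$ be positive. We say that $Y$ has \emph{degree $k$} with respect to $X$ if $X^{\ii t}YX^{-\ii t}=e^{-\pi b^2kt}Y$ for all $t\in\R$. This is the Weyl form of $XY=q^kYX$, and in this case we put $X*Y=\exp(\log X+\log Y)$.

We write $Y=Y_1\bp\cdots\bp Y_m$ if $Y$ is the form sum of the $Y_\a$ \emph{and} $\til Y$ is the form sum of the $\til Y_\a$. If moreover each $Y_\a$ has an integer degree with respect to $X$, we call $Y$ \emph{graded} with respect to $X$, with these degrees.
\end{Def}

Faddeev's quantum dilogarithm $\Phi_b=\Phi_{1/b}$ has the following properties \cite[Appendix]{FKV}. It is holomorphic and nonzero for $|\operatorname{Im}z|<(b+b\inv)/2$, and
\[
\overline{\Phi_b(z)}=\Phi_b(\bar z)\inv,\qquad \Phi_b(z-\ii b/2)=(1+e^{2\pi bz})\Phi_b(z+\ii b/2).
\]
In horizontal strips it tends to $1$ as $\operatorname{Re}z\to-\infty$, and it is asymptotic to a constant times $e^{\pi\ii z^2}$ as $\operatorname{Re}z\to+\infty$. For positive $Z$, let $\Phi(Z)$ be the unitary operator $\Phi_b(\log Z/2\pi b)$.

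\begin{Lem}[cf.\ \cite{Wo,DSSV}]\label{dilog}
If $Z$ has degree $2$ with respect to $Y$, then
\[
\Phi(Z)Y\Phi(Z)^*=Y\bp(Y*Z).
\]
If the degree is $-2$, then $\Phi(Z)^*Y\Phi(Z)=Y\bp(Y*Z)$.
\end{Lem}
\begin{proof}
By the Stone--von Neumann theorem we may assume that $Z=e^{2\pi bz}$ on $L^2(\R)$ and that $Y^{1/2}$ is the shift by $\ii b/2$. The domain of $Y^{1/2}$ is the Hardy space of the strip $0<\operatorname{Im}z<b/2$, and $Y*Z=e^{\pi\ii z^2}Ye^{-\pi\ii z^2}$. On this strip $|\Phi_b|\inv$ is comparable to $1+|e^{-\pi\ii z^2}|$, so the two sides have the same form domain. Since $|\Phi_b(x+\ii b/2)|^{-2}=1+e^{2\pi bx}$, both forms equal
\[
\int_\R(1+e^{2\pi bx})\,|v(x+\ii b/2)|^2\,dx .
\]
The same argument applies to $b\inv$, with the same unitary. For degree $-2$, use the opposite strip.
\end{proof}

Call positive operators $X_1,\dots,X_m$ a \emph{chain} if each has degree $2$ with respect to all the earlier ones.

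\begin{Lem}\label{chain}
The form sum $X$ of a chain satisfies $X=X_1\bp\cdots\bp X_m$. If $Y$ has degree $k$ with respect to every $X_\a$, then it has degree $k$ with respect to $X$. If $Y$ has degree $k$ with respect to $X_1,\dots,X_p$ and degree $k+2$ with respect to the rest, then it is graded with respect to $X$, with degrees $k$ and $k+2$.
\end{Lem}
\begin{proof}
If $Y^{\ii t}$ rescales all the summands by one factor, it rescales the form sum by that factor. This proves the second claim. By grouping terms, it also reduces the other two to a chain $A,B$ of length two. Put $Z=B*A\inv$ and $\Phi=\Phi(Z)$. Lemma \ref{dilog} gives
\begin{equation}\label{split}
\Phi A\Phi^*=A\bp B,\qquad Y=\Phi Y\Phi^*\bp\Phi(Y*Z)\Phi^* .
\end{equation}
The last two summands have degrees $k$ and $k+2$ with respect to $\Phi A\Phi^*$.
\end{proof}

For a set $\cS$ of positive operators, let $\cD(\cS)$ be the largest subspace preserved by all $Y$ and $\til Y$ with $Y\in\cS$. Let $\cG$ be the span of the functions $e^{-\epsilon\xi^2+z\xi}$ of $\xi$, with $\epsilon>0$ and $z\in\C$.

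\begin{Lem}\label{smooth}
Suppose $\cD=\cD(\cS)$ is dense, $X\in\cS$, and every $Y\in\cS$ is graded with respect to $X$. Put $\xi=\log X$.
\begin{itemize}
\item[(a)] The following hold on $\cD$, and also with $b$ replaced by $b\inv$. If $Y$ has the single degree $k$, then $XY=q^kYX$. If it has degrees $\pm1$, then $X^2Y-(q+q\inv)XYX+YX^2=0$. If all its degrees are congruent to $k$ modulo $2$, then $\til XY=(-1)^kY\til X$.
\item[(b)] For $\phi\in\cG$ the operator $\phi(\xi)$ preserves $\cD$. Hence $\cD$ is a core for $X$ and $\til X$.
\item[(c)] Given finitely many polynomials $P$ in the operators $Y,\til Y$, there is an $n$ with the following property. For each $v\in\cD$ there are $v_\epsilon\in X\cD$ with $Pv_\epsilon\to P\til X^nv$ as $\epsilon\to0$.
\end{itemize}
\end{Lem}
\begin{proof}
Write the form of $Y$ as $\sum_k\mathfrak y_k$, where $\mathfrak y_k$ collects the summands of degree $k$. For $v,w$ in the form domain we have $\mathfrak y_k(X^{\ii t}v,w)=e^{\pi b^2kt}\mathfrak y_k(v,X^{-\ii t}w)$. Integrating against the Fourier transform of $\phi\in\cG$ shows that $\phi(\xi)$ preserves the form domain and
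\begin{equation}\label{shift}
\mathfrak y_k(\phi(\xi)v,w)=\mathfrak y_k(v,\phi_k(\xi)^*w),\qquad \phi_k(\xi)=\phi(\xi-\pi\ii b^2k).
\end{equation}
Now let $v\in\cD$ and $\psi\in\cG$. Take $0\leq s\leq m$ such that $X^s$ and $X^{m-s}$ preserve $\cD$. Using \eqref{shift} twice gives
\begin{equation}\label{vand}
\langle\psi(\xi)X^{m-s}YX^sv,w\rangle=\sum_kq^{-ks}\,\mathfrak y_k\big(v,(X^m\psi(\xi))^*w\big).
\end{equation}
The cases $m=1,2,b^{-2}$ give (a).

Next let $m+1$ be the number of degrees and take $s=0,\dots,m$. The numbers $q^{-k}$ are distinct, so we can solve \eqref{vand} for the individual terms:
\[
\mathfrak y_k\big(v,(X^m\psi(\xi))^*w\big)=\langle\psi(\xi)P_kv,w\rangle ,
\]
where $P_k$ is a polynomial in $X$ and $Y$. Take $\psi=e^{-m\xi}\phi_k$ and use \eqref{shift}. We find that $\phi(\xi)v$ lies in the domain of $Y$, and
\begin{equation}\label{comm}
Y\phi(\xi)v=\sum_ke^{-m\xi}\phi_k(\xi)P_kv .
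\end{equation}
The same holds for $\til Y$, with $b\inv$ and $\til X$. So the span of the spaces $\phi(\xi)\cD$ is preserved by all $Y$ and $\til Y$, and therefore lies in $\cD$. It is dense and invariant under $X^{\ii t}$, so it is a core for $X$ and $\til X$. This proves (b).

For (c), take $v_\epsilon=e^{-\epsilon\xi^2}\til X^nv$, which lies in $X\cD$ by (b). Iterating \eqref{comm} expresses $Pv_\epsilon$ as a finite sum of terms $e^{-\epsilon(\xi+\ii\tau)^2}X^{n/b^2-s}v'$. Here $v'\in\cD$, and the real numbers $\tau,s$ depend only on $P$. For large $n$ all exponents $n/b^2-s$ are positive, so $Pv_\epsilon$ converges. The limit is $P\til X^nv$ because $P$ is closable on $\cD$.
\end{proof}

\section{Construction of the positive representations}\label{sec:con}

A \emph{Weyl system} is a family $(u_k,p_k)_{k=1}^N$ of operators on $L^2(\R^N)$ that is unitarily equivalent to the coordinates $u_k$ and momenta $\frac1{2\pi\ii}\partial_{u_k}$. For a real linear form $L$ in $u$ and $p$, we call $[L]=e^{\pi bL}$ a \emph{monomial}. The degree of $[L']$ with respect to $[L]$ is the Poisson bracket $\{L,L'\}$, normalized by $\{u_k,2p_m\}=\delta_{km}$. The span $\cW$ of the functions $e^{-|u|^2+z\cdot u}$, $z\in\C^N$, is preserved by every monomial and is a core for it.

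\begin{Def}
Given a Weyl system and a reduced word $\bi$ of $w_0$, put
\[
x_k=[\ell_k(u)+2p_k],\qquad y_k=[-\ell_k(u)+2p_k],\qquad \ka_j=\Big[-\sum_ka_{ji_k}u_k\Big],
\]
\[
f_j^+=\mathop{\bp}_{i_k=j}x_k,\qquad f_j^-=\mathop{\bp}_{i_k=j}y_k,\qquad d_k=[-u_k-2p_k]\bp[u_k-2p_k].
\]
\end{Def}

Give $x_k$ and $y_k$ the letter $i_k$. In the list
\begin{equation}\label{list}
x_N,\dots,x_1,y_1,\dots,y_N,
\end{equation}
a term with letter $j$ has degree $a_{ij}$ with respect to any earlier term with letter $i$. It has degree $-a_{ij}$ with respect to $\ka_i$. So the sums above are sums of chains, and on $\cW$ the $f_j^\pm$ are images of Feigin homomorphisms. The logarithms of the terms of \eqref{list} form a basis of the linear forms. Note also that
\begin{equation}\label{ends}
d_1=x_1\inv\bp y_1\inv,\qquad d_N=(\ka_{i_N}\inv*x_N\inv)\bp(\ka_{i_N}*y_N\inv).
\end{equation}
If $L$ does not involve $u_k,p_k$, then by Lemma \ref{chain}, with respect to $d_k$,
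\begin{equation}\label{test}
[mu_k+L]\text{ has degree }m,\qquad [mu_k+2p_k+L]\text{ has degrees }m\pm1 .
\end{equation}

\begin{Prop}\label{move}
Let $\bi'$ arise from $\bi$ by a move $(i,j)\to(j,i)$ with $a_{ij}=0$, or $(i,j,i)\to(j,i,j)$ with $a_{ij}=-1$. One can change the Weyl system at the affected positions only, so that $\bi'$ gives the same operators $f_k^\pm$ and $\ka_k$. In the first case the two pairs of variables are exchanged. In the second, numbering the three positions $1,2,3$, we have
\begin{align}
d_1'&=[u_1-u_2-2p_2]\bp[u_2-u_1-2p_2]\bp[2p_1-2p_2]\,d_3,\label{d1}\\
d_3'&=[u_3-u_2-2p_2]\bp[u_2-u_3-2p_2]\bp[2p_3-2p_2]\,d_1.\label{d3}
\end{align}
\end{Prop}
\begin{proof}
The first case is clear. For the second, suppose first that $N=3$. Put $Z=y_3*y_1\inv$ and $Z'=x_1*x_3\inv$. Then $Z$ commutes with the $x_k$, $Z'$ commutes with the $y_k$, and both commute with $\ka_i,\ka_j$. With $\Phi=\Phi(Z)\Phi(Z')$, define
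\[
(y_1',y_2',y_3')=\Phi\,(y_2*Z,\,y_1,\,y_2)\,\Phi^*,\qquad (x_3',x_2',x_1')=\Phi\,(x_2*Z',\,x_3,\,x_2)\,\Phi^* .
\]
The six monomials being conjugated have the degrees required for the word $(j,i,j)$, both mutually and with respect to $\ka_i,\ka_j$. So the primed operators come from a Weyl system with the same $\ka_i,\ka_j$. This means that $u_2'=u_1+u_3$ and $u_1'+u_3'=u_2$.

By \eqref{split}, $y_2'=y_1\bp y_3$ and $y_2=y_1'\bp y_3'$. The same holds for $x$, so $f_i^\pm$ and $f_j^\pm$ are unchanged. Lemma \ref{dilog} also gives
\[
y_1'^{-1}=y_2\inv\bp(y_1*y_2\inv*y_3\inv),\qquad y_3'^{-1}=y_2\inv\bp(y_3*y_2\inv*y_1\inv).
\]
These identities hold with a factor $\ka_j$ in every term, and also for $x$ with $\ka_j\inv$. Substituting in \eqref{ends} gives \eqref{d1} and \eqref{d3}.

For general $N$, make the same change at the three positions. The earlier variables multiply $x_k,y_k$ there by commuting factors that depend only on the letter. The later $x_k,y_k$ and the $\ka_k$ depend on these positions only through $u_1+u_3$ and $u_2$.
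\end{proof}

Fix a reduced word of $w_0$ and the standard Weyl system. A \emph{chart} $\sigma$ is a word together with a Weyl system, obtained from these by finitely many moves. We write $\cW_\sigma$ for its space $\cW$. By Tits' theorem every reduced word of $w_0$ occurs in some chart. We do not need to know whether it occurs only once.

\begin{Prop}\label{laurent}
The operator $e_j:=d_N$ is the same in all charts with $i_N=j$. The operator $S_j:=d_1$ is the same in all charts with $i_1=j$. On every $\cW_\sigma$, the operators $e_j$ and $S_j$ act by Laurent polynomials in the $x_k,y_k,\ka_k$ of that chart. The same holds with tildes.
\end{Prop}
\begin{proof}
The operators $f_k^\pm$ and $\ka_k^{\pm1}$ preserve every $\cW_\sigma$. By Lemma \ref{minor}(b), $D(f^-)$ acts on $\cW_\sigma$ as a multiple of a monomial. By Lemma \ref{transfer} its closure does not depend on $\sigma$. So the inverse of this closure also preserves every $\cW_\sigma$.

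If $\sigma$ ends with $j$, then on $\cW_\sigma$
\begin{equation}\label{formula}
\ka_j*y_N\inv=q\inv\ka_j\,D(f^-)\inv\,(r_jD)(f^-).
\end{equation}
The right side depends only on $j$. By Lemma \ref{transfer}, the operator on the left is given by this expression in every chart. In particular it does not depend on $\sigma$.

The antiunitary $v(u)\mapsto\overline{v(-u)}$ of a chart exchanges $x_k$ with $y_k$, and $\ka_j$ with $\ka_j\inv$. It turns \eqref{formula} into a formula for $\ka_j\inv*x_N\inv$, to which the same argument applies. By \eqref{ends} this proves the claims for $e_j$. For $S_j$ use $r'_j$, and for the tildes replace $q$ by $\til q$.
\end{proof}

The two summands of $e_j$ are symmetric, and the proof shows that the antiunitary of each chart exchanges them. So on every $\cW_\sigma$
\begin{equation}\label{shape}
e_j=\sum_nt_n\big([L_n+2n\cdot p]+[-L_n+2n\cdot p]\big),\qquad L_n=\sum_k\big(n_k\ell_k(u)+a_{ji_k}u_k\big).
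\end{equation}
Here the $t_n$ are real, and $n$ runs over finitely many integer vectors with $\sum n_k\a_{i_k}=-\a_j$.

\begin{Def}\label{rep}
For $\l\in\R^r$ put $c_j=e^{2\pi b\l_j}$. The representation $\cP_\l$ is given by the positive operators
\[
e_j,\qquad f_j=c_jf_j^+\bp c_j\inv f_j^-,\qquad K_j=c_j\inv\ka_j .
\]
\end{Def}

These are the formulas of \cite{Ip}. By Propositions \ref{move} and \ref{laurent}, another initial word gives a unitarily equivalent representation.

\section{Proof of commutation relations}\label{sec:rel}

\begin{Prop}\label{degrees}
Every generator is graded with respect to $e_i$ and $f_i$, with the following degrees:
\[
\begin{array}{l|l}
e_j\text{ with respect to }e_i,\quad f_j\text{ with respect to }f_i&\pm1\text{ if }a_{ij}=-1,\text{ otherwise }0\\
f_j\text{ with respect to }e_i,\quad e_j\text{ with respect to }f_i&0,\pm2\text{ if }i=j,\text{ otherwise }0\\
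K_j\text{ with respect to }e_i,\text{ respectively }f_i&-a_{ij},\text{ respectively }a_{ij}.
\end{array}
\]
\end{Prop}
\begin{proof}
For the degrees with respect to $e_i$, use a chart ending in $i$ and apply \eqref{test} to each monomial of $f_j$ and to $K_j$. For $e_j$ with $j\ne i$, let the chart end in $(j,i)$ if $a_{ij}=0$ and in $(i,j,i)$ if $a_{ij}=-1$. Then $e_j$ is $d_{N-1}$ or the operator \eqref{d3}, and \eqref{test} applies again.

The operator $f_i$ is the sum of a chain taken from \eqref{list}, so we use Lemma \ref{chain}. Along this chain, a monomial of $f_j$ with $j\neq i$ has degrees $a_{ij},\dots,a_{ij},-a_{ij},\dots,-a_{ij}$, and $K_j$ has constant degree $a_{ij}$. In a chart ending in $j$, the two monomials of $e_j$ commute with the chain if $i\neq j$. If $i=j$, they have degrees $-2,0,\dots,0$ and $0,\dots,0,2$.
\end{proof}

\begin{Thm}\label{exist}
Properties \textup{(i)} and \textup{(ii)} hold on $\cD=\cD(\{e_j,f_j,K_j^{\pm1}\})$.
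\end{Thm}
\begin{proof}
Property (ii) is our definition of the tilde operators. By Proposition \ref{laurent}, $\cD$ contains every $\cW_\sigma$. So it is dense, and it is a core for $K_j^{\pm1}$ and $\til K_j^{\pm1}$. By Proposition \ref{degrees} and Lemma \ref{smooth}, it is a core for the other generators, and all relations hold except possibly the one for $[e_i,f_i]$.

By Lemma \ref{transfer}, it suffices to check that relation on $\cW_\sigma$ for a chart ending in $i$. There $e_i=d_N$ commutes with $x_k$ and $y_k$ for $k<N$. The terms $x_N$ and $y_N$ give
\begin{equation}\label{ef}
[e_i,f_j^\pm]=\pm\delta_{ij}(q-q\inv)\ka_i^{\mp1}.
\end{equation}
Hence $[e_i,f_i]=(q-q\inv)(K_i\inv-K_i)$. The same computation holds with tildes.
\end{proof}

\section{Modified quantum group}\label{sec:mod}

\begin{Def}[\cite{Ip}]\label{modified}
Choose $n_i\in\{0,1\}$ with $n_i\neq n_j$ for adjacent nodes. The modified generators are
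\[
\mathbf e_i=q^{n_i}e_iK_i^{n_i},\qquad \mathbf f_i=q^{1-n_i}f_iK_i^{n_i-1},\qquad \mathbf K_i=K_i^{4n_i-2},
\]
with the relations they inherit from $\cU$. The modified modular double is the tensor product of this algebra with its tilde counterpart.
\end{Def}

\begin{Thm}\label{modthm}
Property \textup{(iii)} holds. The modified generators generate the same von Neumann algebra as the original ones.
\end{Thm}
\begin{proof}
Apply Lemma \ref{transfer}, taking for $\cV$ the Gaussian vectors of the Weyl pair $e_i,K_i$. It shows that $\mathbf e_i$ is the restriction to $\cD$ of the positive operator $e_i*K_i^{n_i}$, and that its tilde counterpart is the restriction of the $b^{-2}$-th power of this operator.

The unitary group of $e_i*K_i^{n_i}$ is $e_i^{\ii t}K_i^{\ii n_it}$, up to a phase. The $K_i^{\ii t}$ rescale the generators and so preserve $\cD$. Hence this group preserves the span of the spaces $\phi(\log e_i)\cD$, $\phi\in\cG$, which is therefore a core for both operators. The same argument applies to $\mathbf f_i$, and the case of $\mathbf K_i$ is clear. The formula for the unitary group also proves the last assertion.

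By Proposition \ref{degrees} and Lemma \ref{smooth}(a), a generator with index $i$ and a tilde generator with index $j$ commute up to sign. The sign is $+1$ for the pairs of type $(e,f)$ and $(K,K)$, and $(-1)^{a_{ij}}$ for all other pairs. After modification, the sign for a pair of type $(e,e)$, $(f,f)$ or $(e,f)$ is $(-1)^{a_{ij}(n_i+n_j+1)}=1$. The $\mathbf K_i$ are even powers of the $K_i$ and cause no signs.
\end{proof}

\section{Unitary equivalence $\cP_\l\simeq\cP_{w(\l)}$}\label{sec:weyl}

We call the operators $S_j$ of Proposition \ref{laurent} \emph{screening operators}. Put $\cD^\sharp=\cD(\{e_j,f_j^\pm,S_j,\ka_j^{\pm1}\})$, so that $\cW_\sigma\subset\cD^\sharp\subset\cD$. A computation in a chart beginning with $j$, together with Lemma \ref{transfer}, gives on $\cD^\sharp$
\begin{equation}\label{screen}
\ka_kS_j=q^{a_{jk}}S_j\ka_k,\qquad S_j^nf_k^\pm=q^{\pm na_{jk}}f_k^\pm S_j^n+\delta_{jk}(1-q^{\pm2n})S_j^{n-1}.
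\end{equation}
The same relations hold with tildes.

\begin{Prop}\label{Sgraded}
The operator $S_j$ commutes strongly with every $e_k$. Lemma \ref{smooth} applies to $X=S_j$ on $\cD^\sharp$, and the $S_j$ satisfy the Serre relations there.
\end{Prop}
\begin{proof}
In a given chart, let $\cN_m$ be the von Neumann algebra generated by $d_m$ and the $u_k,p_k$ with $k<m$. We claim that $S_j$ is affiliated with $\cN_m$ whenever $w=s_{i_1}\cdots s_{i_m}$ satisfies $s_jw<w$. The case $m=N$ proves the first assertion, since $\cN_N$ commutes with $d_N=e_{i_N}$.

We use induction on $m$, the case $m=1$ being clear. Put $k=i_m$ and $w'=ws_k$. If $s_jw'<w'$, the claim follows by induction. Otherwise $w=s_jw'$ and $w'\a_k=\a_j$. A right descent $i$ of $w'$ is then also a right descent of $w$. Moves among the first $m-1$ letters do not change $\cN_m$. So we may assume that the word of $w$ ends in $(i,k)$ with $a_{ik}=0$, or in $(k,i,k)$.

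Now apply the move to these last letters, and let $m'$ be the first position affected. The root $s_{i_1}\cdots s_{i_{m'-1}}\a_{i'_{m'}}$ of the new word is $w'\a_k=\a_j$. By induction, $S_j$ is affiliated with the new $\cN_{m'}$. This algebra lies in the old $\cN_m$, because $d'_{m'}$ is either $d_m$ or is given by \eqref{d1}. The claim follows.

The degrees of $f_k^\pm$, $\ka_k$ and $S_k$ with respect to $S_j$ are found from \eqref{test} and \eqref{d1}, as in Proposition \ref{degrees}. Those of $S_k$ are $\pm1$ if $a_{jk}=-1$ and $0$ otherwise, which gives the Serre relations.
\end{proof}

\begin{Thm}\label{weyl}
Conjugation by $S_j^{2\ii\l_j/b}$ carries $\cP_\l$ to $\cP_{s_j\l}$.
\end{Thm}
\begin{proof}
This conjugation fixes every $e_k$ and multiplies an operator of degree $m$ by $c_j^{-m}$. Use a chart beginning with $j$. By \eqref{test}, the effect on $K_k$, and on the terms of $f_k$ at positions greater than $1$, is to replace $c_k$ by $c_kc_j^{-a_{jk}}$.

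By \eqref{split} we have $x_1=S_j\inv\bp x'$ and $y_1=y'\bp S_j\inv$, where $x'$ has degree $2$ and $y'$ has degree $-2$. So $c_jx_1\bp c_j\inv y_1$ is carried to $c_j\inv x_1\bp c_jy_1$.
\end{proof}

\section{Irreducibility}\label{sec:irr}

By Theorem \ref{weyl} we may assume that $\l$ is dominant. Its stabilizer $W_\l$ is then generated by the $s_j$ with $\l_j=0$.

Let $\T$ be the algebra of operators on $\cW$ generated by $x_k^{\pm1},y_k^{\pm1},\ka_j^{\pm1}$ in the initial chart. It is a nondegenerate quantum torus of rank $2N$. So it is simple, and its skew field of fractions $\F$ has center $\C$. By Lemma \ref{minor}(a), $\F$ is generated by the $f_j^\pm$ and $\ka_j$.

Let $R$ be the algebra of operators on $\cD^\sharp$ generated by $e_j,f_j^\pm,S_j,\ka_j^{\pm1}$. Restriction to $\cW$ embeds $R$ in $\T$, by Lemma \ref{transfer} and Proposition \ref{laurent}. Subalgebras of $\T$ are domains of polynomial growth, hence Ore domains \cite[Chapter 4]{KL}.

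The relations of $\cU$ are Laurent polynomial identities in the $c_j$. So the formulas of Definition \ref{rep} define a homomorphism $\pi_c:\cU\to R$ for every $c\in(\C^\times)^r=\Hom(Q,\C^\times)$.

\subsection{Translation}

\begin{Lem}\label{center}
For $z$ as in \textup{(F3)}, $\pi_c(z)$ is the scalar $\sum m_\beta\,c(\beta)^{-2}$.
\end{Lem}
\begin{proof}
Let $\T$ act on the space with basis $|n\rangle$, $n\in\Z^N$, as follows. The monomial $[2p_k]$ raises $n_k$ by one, and $[u_k]$ multiplies $|n\rangle$ by $\zeta^{h_k}q^{n_k}$, where $\zeta=\ii q^{1/2}$. Then
\[
[L(u)+2n\cdot p]\,|0\rangle=\zeta^{L(h)}q^{L(n)/2}|n\rangle .
\]
Since $\sum h_k\a_{i_k}=2\rho$, we have $\ka_j|0\rangle=-q\inv|0\rangle$. The forms in \eqref{shape} satisfy
\[
L_n(h)=\sum n_k+2=1,\qquad L_n(n)=\tfrac12\Big|\sum n_k\a_{i_k}\Big|^2-2=-1 .
\]
So the two monomials in each term of \eqref{shape} contribute $\ii|n\rangle$ and $-\ii|n\rangle$, and $e_j|0\rangle=0$. By (F3), the element $Z=\pi_c(z)-\sum m_\beta c(\beta)^{-2}$ kills $|0\rangle$.

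Regard $Z$ as a Laurent polynomial in $c$ with coefficients in $\T$, and suppose it is nonzero. Its lexicographically leading coefficient kills $|0\rangle$ and commutes with every $f_j^+$. By Lemma \ref{minor}(a) it commutes with every $x_k^{\pm1}$, so it kills every $|n\rangle$. This is impossible, since $\T$ is simple.
\end{proof}

For an integral weight $\nu$, let $\pi^\nu$ denote $\pi_c$ with $c_j$ replaced by $e^{2\pi b\l_j}q^{\nu_j}$. For an $R$-bimodule $\cB$, put
\[
\Hom(\nu,\nu')=\{\Xi\in\cB:\ \pi^{\nu'}(X)\,\Xi=\Xi\,\pi^\nu(X)\text{ for all }X\in\cU\}.
\]
These spaces have two properties.
\begin{itemize}
\item[(H1)] If $\Hom(\nu,\nu')\neq0$, then $\nu'\in W_\l\nu$. Indeed, by Lemma \ref{center} the two characters $c^2$ are $W$-conjugate. Compare their absolute values, and then their phases.
\item[(H2)] If $\l_j=0$ and $\nu'_j=-n<0$, then $S_j^n\Hom(\nu,\nu')\subset\Hom(\nu,s_j\nu')$. This follows from \eqref{screen} and Proposition \ref{Sgraded}.
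\end{itemize}

Say that $\Xi\in\cB$ has \emph{weight} $\beta$ if it commutes with all $e_j$ and $\ka_j\Xi=q^{\beta_j}\Xi\ka_j$ for all $j$. For such $\Xi$ put
\[
\partial_j^\pm\Xi=q^{\pm\beta_j}f_j^\pm\Xi-\Xi f_j^\pm .
\]
By \eqref{ef}, this element has weight $\beta-\a_j$. From $f_k^+f_j^-=q^{a_{jk}}f_j^-f_k^+$ we get $\partial_j^-\partial_k^+=q^{a_{jk}}\partial_k^+\partial_j^-$. The operator $\partial_j^+$ is the adjoint action of $f_j^+\ka_j$ for the quantum Borel subalgebra. So the $\partial_j^+$ satisfy the Serre relations, and we let $\cA$ act by $\theta_j\cdot\Xi=\partial_j^+\Xi$.

Choose a basis $g_1=1,g_2,\dots,g_m$ of weight vectors of $V\subset\cA$, in order of nondecreasing word length. Let $\mu^k$ be the weight of $g_k$. Note that $V$ contains every $\theta_j$. Call an element of $\cB$ \emph{constant} if it commutes with all $e_j,f_j^\pm,\ka_j$.

\begin{Lem}\label{translate}
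There are products $\Sigma_1,\dots,\Sigma_m$ of screening operators, independent of $\cB$, with the following property. If $T\in\Hom(0,0)$ and $g_l\cdot T=0$ for all $l>k$, then $\Sigma_k(g_k\cdot T)$ is constant.
\end{Lem}
\begin{proof}
Here $c_j=e^{2\pi b\l_j}$. An element of weight $\beta$ lies in $\Hom(\nu,\nu+\beta)$ exactly when it is killed by all the operators
\[
\nabla_j^\nu=c_jq^{\nu_j}\partial_j^++c_j\inv q^{-\nu_j}\partial_j^- .
\]
Let $\Xi\in\Hom(\nu,\nu)$ and let $g\in\cA$ have degree $\gamma$. Then
\[
\partial_j^-(g\cdot\Xi)=q^{\gamma_j}g\cdot\partial_j^-\Xi=-c_j^2q^{2\nu_j+\gamma_j}\,g\theta_j\cdot\Xi ,
\]
and therefore
\[
\nabla_j^{\nu+\rho}(g\cdot\Xi)=c_jq^{\nu_j}\,(\Theta_jg)\cdot\Xi .
\]
Consequently, if $g_l\cdot\Xi=0$ for all $l>k$, then
\begin{equation}\label{step}
g_k\cdot\Xi\in\Hom(\nu+\rho,\nu+\mu^k).
\end{equation}

Apply this to $T$. By (H1), $g_k\cdot T=0$ unless $\mu^k\in W_\l\rho$, and for such $k$ we take $\Sigma_k=1$. If $\mu^k\in W_\l\rho$, repeated use of (H2) gives a product $\Sigma_k$ with $\Xi=\Sigma_k(g_k\cdot T)\in\Hom(\rho,\rho)$.

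Suppose $\Xi\neq0$, and let $l$ be maximal with $g_l\cdot\Xi\neq0$. By \eqref{step} and (H1) we have $|\rho+\mu^l|=2|\rho|$. This forces $\mu^l=\rho$, that is, $l=1$. So $\Xi$ commutes with every $f_j^+$, and then with every $f_j^-$.
\end{proof}

\subsection{The skew field of the generators}

\begin{Prop}\label{field}
The skew field $\K\subset\F$ generated by $\pi^0(\cU)$ equals $\F$.
\end{Prop}
\begin{proof}
In an $\F$-bimodule the $\Sigma_k$ act injectively, and constant elements commute with all of $\F$. Filter $\Hom(0,0)$ by the vanishing of the $g_l\cdot T$. Lemma \ref{translate} embeds each of the $m$ quotients in the space of constants. So $\Hom(0,0)$ is finite-dimensional whenever the constants are $\C$.

We first show that a derivation $d$ of $\F$ that vanishes on $\K$ is zero. Suppose $d$ were outer. The constants of the Ore extension $\F[t;d]$ would then be $\C$: a constant of degree $n\geq1$ can be taken monic, $t^n+At^{n-1}+\cdots$, and gives $nd=-[A,\,\cdot\,]$. But $\Hom(0,0)$ contains $\C[t]$, a contradiction. So $d=[A,\,\cdot\,]$, with $A$ in the centralizer of $\K$ in $\F$. This centralizer is a finite-dimensional division algebra over $\C$, so $A\in\C$ and $d=0$.

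Now suppose $\K\neq\F$, so that some $f_j^+$ is not in $\K$. In $\F\otimes_\K\F$ put $T=1\otimes1$. The elements $[f_j^+,T]$ generate a nonzero sub-bimodule $\cB'$, which contains $[A,T]$ for all $A\in\F$. As $\cB'$ is finitely generated, we can divide by a maximal proper sub-bimodule of it and so assume that $\cB'$ is simple.

Let $k\geq2$ be maximal with $g_k\cdot T\neq0$. Lemma \ref{translate} gives a nonzero constant $\Xi\in\cB'$, so $\cB'=\F\,\Xi$. Then $[A,T]=d(A)\,\Xi$ defines a nonzero derivation of $\F$ that vanishes on $\K$. This is a contradiction.
\end{proof}

\begin{Lem}\label{free}
If $\Xi$ is a nonzero constant element of an $R$-bimodule, then $A\,\Xi\neq0$ for all nonzero $A\in R$.
\end{Lem}
\begin{proof}
We first show that $g\otimes g'\mapsto g(f^+)g'(S)\,\Xi$ is injective on $\cA\otimes\cA$. By \eqref{ef} and \eqref{screen}, for $g'$ of degree $\gamma$,
\begin{align*}
\ka_j[e_j,g(f^+)]&=(q-q\inv)(r_j'g)(f^+),\\
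g'(S)f_j^--q^{-\gamma_j}f_j^-g'(S)&=(1-q^{-2})(r_jg')(S).
\end{align*}
By the first identity and (F1), a nonzero element of the kernel yields a relation $g'(S)\,\Xi=0$ with $g'\neq0$. Conjugating by the $\ka_j$, we may take $g'$ homogeneous. The second identity and (F1) then give $\Xi=0$, a contradiction.

Let $R_n$ be the span of the words of length at most $n$ in the generators of $R$. By what we have shown and (F1), $\dim R_n\Xi\geq\epsilon n^{2N}$ for some $\epsilon>0$. If $A\,\Xi=0$ with $0\neq A\in R_s$, then $\dim R_n-\dim R_{n-s}\geq\epsilon n^{2N}$. So $\dim R_n$ grows at least like $n^{2N+1}$, which is impossible in a torus of rank $2N$.
\end{proof}

\subsection{Bounded operators}
Let $T$ be a bounded operator that commutes with the spectral projections of all $e_j,f_j,K_j$. It then commutes with the $\til f_j$ as well. Let $\cB$ be the space of sesquilinear forms on $\cD^\sharp$. It is a bimodule over $R$ and over its tilde counterpart, by $(A\,\Xi B)(v,w)=\Xi(Bv,A^*w)$. The form $\langle Tv,w\rangle$, also denoted by $T$, lies in $\Hom(0,0)$.

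\begin{Lem}\label{inj}
Let $\Xi\in RTR$ satisfy $\til f_j\Xi=\pm\Xi\til f_j$. If $S_j\Xi=0$, then $\Xi=0$.
\end{Lem}
\begin{proof}
We have $\Xi(v,w)=\sum\langle TB_\a v,A_\a^*w\rangle$ for finitely many $A_\a,B_\a\in R$, and this vanishes for $w\in S_j\cD^\sharp$. Since $T$ is bounded, Lemma \ref{smooth}(c) gives $\til S_j^n\Xi=0$ for some $n$. Take $n$ minimal and suppose $n\geq1$. The tilde version of \eqref{screen} gives
\[
0=\pm\til S_j^n\Xi\til f_j=\til S_j^n\til f_j\Xi=-(\til q^n-\til q^{-n})(\til q^n\til c_j-\til q^{-n}\til c_j\inv)\,\til S_j^{n-1}\Xi ,
\]
where $\til c_j=e^{2\pi\l_j/b}>0$. The coefficient is nonzero, because $\til q$ has modulus one and is not a root of unity. This contradicts the minimality of $n$.
\end{proof}

\begin{Thm}\label{irr}
The operator $T$ is a scalar.
\end{Thm}
\begin{proof}
Suppose that some $[f_j^+,T]$ is nonzero in $\cB$. Let $k\geq2$ be maximal with $g_k\cdot T\neq0$, and put $\Xi=\Sigma_k(g_k\cdot T)$. This is constant by Lemma \ref{translate}.

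By the degrees in \eqref{list} and by \eqref{ends}, both $f_i^+$ and $S_i$ commute with $\til f_j$ up to the sign $(-1)^{a_{ij}}$. So Lemma \ref{inj} applies each time a factor of $\Sigma_k$ is multiplied on, and $\Xi\neq0$.

On the other hand, by Proposition \ref{field} there is for each $j$ a nonzero $A\in\pi^0(\cU)$ with $Af_j^+\in\pi^0(\cU)$. Then $A[f_j^+,T]=0$. By the Ore condition, every element of $\sum_jR[f_j^+,T]R$ is killed on the left by a nonzero element of $R$. This applies to $\Xi$ and contradicts Lemma \ref{free}.

Hence the form $T$ commutes with all $f_j^+$, and so with all $f_j^-$. Restrict it to $\cW$. By Lemma \ref{minor}(a) it commutes there with every $x_k$ and $y_k$. Since $\cW$ is a core for these operators, $T$ commutes with their spectral projections. Their logarithms span all linear forms in $u$ and $p$, so $T$ is a scalar.
\end{proof}

Theorems \ref{exist}, \ref{modthm} and \ref{irr} together prove the Main Theorem.

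\end{document}
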